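\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rp}{\mathbb{R}_{\ge0}}
\newcommand{\agents}{\mathcal{A}}
\newcommand{\items}{\mathcal{E}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\NSW}{\operatorname{NSW}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\mw}{\mathbf{w}}

\title{A Short Proof of the Efficiency Bound\\ for the Probabilistic Serial Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Probabilistic Serial (PS) mechanism divides items among $n$ agents by letting each of them eat her favorite available item at unit speed. Garg, Tao, and V\'egh showed that, under cardinal utilities, it approximates the maximum Nash welfare within a factor of $\ln n+1$, and is therefore $(\ln n+1)$-approximately Pareto efficient. They also proved this under submodular supply constraints.

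We give a simpler proof, which is the same in both settings. Scale the utilities so that PS gives every agent utility $1$. An item that some agent values above $\lambda>1$ must be gone by time $1/\lambda$. Hence the supply of such items is at most $n/\lambda$, and there are none if $\lambda>n$. So no allocation has total utility above $n+\int_1^n (n/\lambda)\,d\lambda=n(\ln n+1)$, and the AM-GM inequality finishes the proof. Rounding $n/\lambda$ down extends the sharper factor $H_n$, known for unit supplies, to all integer-valued submodular constraints.
\end{abstract}

\section{Introduction}
We study how much efficiency is lost when items are assigned by a lottery that depends only on the agents' rankings. There is a set $\agents$ of $n$ agents and a finite set $\items$ of items, and agent $i$ has utility $u_{ij}\ge0$ for item $j$. An \emph{allocation} is a matrix $\mx\in\Rp^{\agents\times\items}$, whose entry $x_{ij}$ is the probability that $j$ goes to $i$. In the \emph{random assignment problem}, it is feasible if every row and every column sums to at most $1$. Agent $i$ evaluates her row $\mx_i$ by $u_i(\mx_i)=\sum_{j}u_{ij}x_{ij}$. We assume that every agent values some item positively.\footnote{Otherwise every allocation has Nash welfare zero, and the Nash welfare bounds below are trivial. The Pareto bounds need the assumption. If $n-1$ agents who value nothing start by eating the only item that the last agent values, then her utility can be multiplied by $n$ at no cost to them.}

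The \emph{probabilistic serial} (PS) mechanism of Bogomolnaia and Moulin~\cite{BM01} treats the items as divisible. For one unit of time, all agents eat at unit speed, each from the best item that is still available. The amounts eaten become the assignment probabilities. The outcome is envy-free and ordinally efficient~\cite{BM01}, but it can be Pareto dominated in terms of the utilities $u_{ij}$.

\subsection{Efficiency bounds in the cardinal utility model}
Following Immorlica, Lucier, Weyl, and Mollner~\cite{ILWM17}, call $\my$ \emph{$\gamma$-approximately Pareto efficient} if no feasible $\mx$ has $u_i(\mx_i)\ge\gamma u_i(\my_i)$ for every $i$, with one inequality strict. They showed that PS can require $\gamma=\Omega(\ln n)$. Garg, Tao, and V\'egh~\cite{GTV25} obtained a matching upper bound by way of the \emph{Nash welfare} $\NSW(\mx)=\prod_i u_i(\mx_i)^{1/n}$. Here $\my$ \emph{approximates the maximum Nash welfare within a factor $\gamma$} if $\NSW(\mx)\le\gamma\NSW(\my)$ for every feasible $\mx$.

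Our purpose is to give a simpler proof of their main theorem. We state it in its sharper form, with the harmonic number $H_n=\sum_{k=1}^n 1/k\le\ln n+1$.

\begin{theorem}[\cite{GTV25}]\label{thm:unit}
Let $\my$ be the PS allocation. Every feasible allocation $\mx$ satisfies
\begin{equation}\label{eq:average}
\frac1n\sum_{i\in\agents}\frac{u_i(\mx_i)}{u_i(\my_i)}\le H_n\, .
\end{equation}
In particular, $\my$ approximates the maximum Nash welfare within a factor $H_n$, and is $H_n$-approximately Pareto efficient.
\end{theorem}

\paragraph{Submodular randomized assignment problem}
Fujishige, Sano, and Zhan~\cite{FSZ18} extended PS to the setting where a monotone submodular function $\rho$ limits the total consumption of each set of items; see Section~\ref{sec:sub-model}. This includes unit supplies, where $\rho(S)=|S|$, as well as multiple copies and matroid constraints. Our argument applies with $\rho(S)$ in place of $|S|$.

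\begin{theorem}\label{thm:submod}
In the submodular model, suppose that $\rho(\{j\})\ge1$ for every item $j$, and let $N=\min\{n,\rho(\items)\}$. Let $\beta=H_N$ if $\rho$ is integer-valued, and $\beta=\ln N+1$ otherwise. If $\my$ is the PS allocation, then every feasible allocation $\mx$ satisfies
\[
\frac1n\sum_{i\in\agents}\frac{u_i(\mx_i)}{u_i(\my_i)}\le\beta\le\ln n+1\, .
\]
In particular, $\my$ approximates the maximum Nash welfare within a factor $\beta$, and is $\beta$-approximately Pareto efficient.
\end{theorem}

The bound $\ln N+1$ is due to \cite[Section~2.3]{GTV25}. The bound $H_N$ for integer-valued $\rho$ is a small improvement that needs no extra work.

\subsection{Comparison with the earlier proofs}
The only earlier proofs we know of are the two in~\cite{GTV25}. Both group the items by the \emph{time} at which they run out. The proof for unit supplies lists the items in order of exhaustion, bounds the value of each through its position in the list, and accounts separately for the items that are never finished. The submodular case has a second, longer proof. It follows the chain of maximal tight sets through the algorithm, attaches a rank to each item, and aggregates $\mx$ over the layers of the chain. It then maximizes the resulting linear form under prefix constraints, and estimates the maximum with a lemma on sums of relative increments.

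We group the items by \emph{value} instead. Each threshold $\lambda$ is handled by looking at the algorithm at the single moment $1/\lambda$, and the resulting bounds are added up in one integral. This removes the exhaustion order, the chain, the separate account of unfinished items, the auxiliary maximization, and the summation lemma. The unit-supply proof in~\cite{GTV25} is already short, so the larger saving is in the submodular case, which no longer needs an argument of its own.

We retain two ingredients from~\cite{GTV25}. The first is the basic estimate on eating: at most $nt$ units are gone by time $t$, and agent $i$ gains utility at rate at least $u_{ij}$ while $j$ is available. The second is the passage from~\eqref{eq:average} to Nash welfare by the AM-GM inequality. No result of that paper is assumed.

\subsection{Further related literature}
Summing over value thresholds is a standard device. It is familiar from the proofs that a single price recovers a logarithmic fraction of the social welfare as revenue; see Guruswami et al.~\cite{GHK+05} and Balcan, Blum, and Mansour~\cite{BBM08}. Our integral is the same calculation.

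The left-hand side of~\eqref{eq:average} measures \emph{proportional fairness}, a notion that goes back to Kelly~\cite{Kel97}. Ebadian, Kahng, Peters, and Shah~\cite{EKPS24} used this measure to obtain logarithmic Nash welfare guarantees for voting with ranked ballots. The paper~\cite{GTV25} also has results on chores and on computing envy-free allocations, which we do not revisit.

\section{Efficiency of the PS mechanism}
\subsection{Model and preliminaries}
Each agent ranks the items in nonincreasing order of utility, with ties broken arbitrarily. At each time $t\in[0,1)$, she eats her highest-ranked available item at unit speed, and she is idle if nothing is available. In the random assignment problem, an item is \emph{available} until one unit of it has been eaten. We write $y_{ij}$ for the amount of $j$ that agent $i$ has eaten by time $1$.

At most $nt$ units are eaten by time $t$, and an unavailable item never becomes available again. Every agent starts with her favorite item and keeps it at least until time $1/n$, so $u_i(\my_i)>0$.

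\subsubsection{Submodular randomized assignment problem}\label{sec:sub-model}
Let $\rho:2^\items\to\Rp$ be monotone, with $\rho(\emptyset)=0$ and $\rho(\{j\})\ge1$ for all $j$, and \emph{submodular}: $\rho(A)+\rho(B)\ge\rho(A\cap B)+\rho(A\cup B)$ for all $A,B\subseteq\items$. Writing $w(S)=\sum_{j\in S}w_j$, let
\[
\fP(\rho)=\{\mw\in\Rp^\items\, :\, w(S)\le\rho(S)\ \text{ for all } S\subseteq\items\}\, .
\]
An allocation $\mx$ is now feasible if each row sums to at most $1$ and $\sum_i\mx_i\in\fP(\rho)$.

Let $\mw$ record how much of each item has been eaten so far. A set $T$ is \emph{tight} if $w(T)=\rho(T)$. An item is \emph{available} if it lies in no tight set, that is, if more of it can be eaten without leaving $\fP(\rho)$. With this meaning of availability, PS runs as above; this is the submodular eating algorithm of~\cite{FSZ18,GTV25}. Tight sets stay tight, and no nonempty set is tight before time $1/n$. Hence the observations of the previous paragraph on the eating process remain valid.

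Submodularity is used only in the following standard fact (see~\cite{Edm70}), which is obvious for unit supplies.

\begin{proposition}\label{prop:supply}
If no item of $S$ is available at time $t$, then $\rho(S)\le nt$.
\end{proposition}
\begin{proof}
A union of tight sets is tight, since for tight $A$ and $B$,
\[
w(A\cup B)=w(A)+w(B)-w(A\cap B)\ge\rho(A)+\rho(B)-\rho(A\cap B)\ge\rho(A\cup B)\, .
\]
Thus $S$ lies in a tight set $T$, and $\rho(S)\le\rho(T)=w(T)\le nt$.
\end{proof}

\subsection{Random assignment problem}
\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Scale each agent's utilities so that $u_i(\my_i)=1$. Let $S_\lambda$ be the set of items that some agent values above $\lambda$. Then
\begin{equation}\label{eq:gone}
\text{for $\lambda>1$, no item of $S_\lambda$ is available at time $1/\lambda$.}
\end{equation}
Indeed, if an item $j$ with $u_{ij}>\lambda$ were still available, agent $i$ would have spent time $1/\lambda$ eating items worth more than $\lambda$, giving $u_i(\my_i)>1$.

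At most $n/\lambda$ units are eaten by that time, so $|S_\lambda|\le\lfloor n/\lambda\rfloor$ for $\lambda>1$. Also, $\mx$ assigns at most $n$ units in all. Writing $u_{ij}=\int_0^{u_{ij}}d\lambda$, we get
\begin{equation}\label{eq:integral}
\sum_{i\in\agents}u_i(\mx_i)
=\int_0^\infty\sum_{(i,j)\,:\,u_{ij}>\lambda}x_{ij}\;d\lambda
\le\int_0^\infty\min\{n,\lfloor n/\lambda\rfloor\}\,d\lambda
=\sum_{k=1}^n\frac nk\, ,
\end{equation}
as the last integrand counts the $k\in\{1,\dots,n\}$ with $\lambda\le n/k$. This is~\eqref{eq:average}.

The ratios $u_i(\mx_i)/u_i(\my_i)$ thus have average at most $H_n$. By the AM-GM inequality, their geometric mean $\NSW(\mx)/\NSW(\my)$ is at most $H_n$. Nor can they all be at least $H_n$ with one of them larger, which is the Pareto guarantee.
\end{proof}

The next example shows that the constant in~\eqref{eq:average} is exact.

\begin{example}
Let all $n$ agents rank $n$ items in the order $1,2,\dots,n$. Agent $k$ has utility $1$ for the items $1,\dots,k$, and utility $0$ for the rest. PS gives everyone $1/n$ of each item, so $u_k(\my_k)=k/n$. Assigning item $k$ to agent $k$ yields the ratios $n/k$, whose average is $H_n$.
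\end{example}

\subsection{Submodular randomized assignment problem}
\begin{proof}[Proof of Theorem~\ref{thm:submod}]
Scale the utilities and define $S_\lambda$ as before. The justification of~\eqref{eq:gone} made no use of the supplies, so Proposition~\ref{prop:supply} gives $\rho(S_\lambda)\le n/\lambda$ for $\lambda>1$. In particular, $S_\lambda$ is empty for $\lambda>n$, because $\rho\ge1$ on nonempty sets. Now $\mx$ assigns at most $\rho(S_\lambda)$ units from $S_\lambda$, and at most $N\le n$ units in all. Therefore
\[
\sum_{i\in\agents}u_i(\mx_i)
=\int_0^\infty\sum_{(i,j)\,:\,u_{ij}>\lambda}x_{ij}\;d\lambda
\le\int_0^n\min\{N,n/\lambda\}\,d\lambda
=n(\ln N+1)\, .
\]
If $\rho$ is integer-valued, we may replace $n/\lambda$ by $\lfloor n/\lambda\rfloor$, and the integral becomes $nH_N$ as in~\eqref{eq:integral}. The Nash welfare and Pareto guarantees follow from the bound on the average ratio, exactly as in the previous proof.
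\end{proof}

\end{document}
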